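\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\vol}{vol}
\newcommand{\gm}{\gamma}
\newcommand{\GG}{\mathfrak g}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\LL}{\mathfrak l}
\newcommand{\LS}{\mathfrak s}
\newcommand{\TT}{\mathfrak t}
\newcommand{\bn}{\bar{\mathfrak n}}
\newcommand{\bp}{\bar{\mathfrak p}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bM}{\mathbf M}
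\newcommand{\bL}{\mathbf L}
\newcommand{\bS}{\mathbf S}
\newcommand{\ul}{\underline}
\newcommand{\half}{\frac12}

\begin{document}

\title[Unipotent Radicals]{An Integration Formula for the Unipotent Radical of Any Parabolic Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Weyl-type integration formula for the adjoint action of $M$ on $N$, where $P=MN$ is any parabolic subgroup of any connected reductive group over a local field of characteristic zero. Up to an explicit character, the Jacobian is the square root of a twisted Weyl discriminant. For maximal parabolic subgroups of classical groups we obtain an explicit formula in all ranks and in every characteristic other than two. In general the formula contains an integral against a Liouville measure, and we classify the maximal parabolic subgroups for which this reduces to a finite sum.
\end{abstract}

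\maketitle

\section{Introduction}

Let $F$ be a local field, $G$ a reductive group over $F$, and $P=MN$ a proper parabolic subgroup. Standard intertwining operators are integrals over $N$. To study them one wants to break up the Haar measure $dn$ along the $\Ad(M)$-orbits, as Weyl's formula does for conjugacy classes.

Such a formula is known for certain maximal parabolic subgroups of classical groups. There $M\cong \GL(W)\times H$, with $H$ the isometry group of a space $X$, and the orbits are controlled by the norm map of Shahidi \cite{S95} and Goldberg--Shahidi \cite{GS98}. Mitra and Spallone \cite[Theorem 1]{MS13} proved a formula for orthogonal and symplectic groups when $\dim W$ is even and at most $\dim X$. Their later paper \cite{MS18} adds unitary groups, and odd $\dim W$ for orthogonal groups, still with $\dim W\le\dim X$. Its addendum records an equivalent formula of X.~Yu for quasisplit orthogonal and symplectic groups. Here we remove the hypotheses on $G$ and $P$.

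Suppose that $G$ is connected and that $F$ has characteristic zero. Let $\bar P=M\bar N$ be opposite to $P$, and let $\langle\, ,\rangle$ be the trace form of a faithful representation. For $n\in N$ in general position we put $\Norm(n)=\bar Nn\bar N$. We find a Levi subgroup $L\subseteq M$ and a coset $\tilde L\subseteq N_G(L)$ of $L$ such that almost every norm is $M$-conjugate to an element of $\tilde L$. The elements which occur lie in the conjugates of finitely many cosets $\tilde S=S\gm_0$ of tori, which we call \emph{Cartan cosets}. The tori need not be maximal, and $\gm_0$ need not be semisimple.

For regular $\gm\in\tilde S$, write the points of the fibre $N_\gm=N\cap \bar N\gm\bar N$ as $n=\bar n_1\gm\bar n_2$. Then
\begin{equation}\label{omega}
\omega(v,v')=\langle n^{-1}dn(v),\ \bar n_2^{-1}d\bar n_2(v')\rangle
\end{equation}
is an alternating form on $N_\gm$, whose radical is the tangent space to the $S$-orbits. Haar measure along these orbits and the Liouville measure of $\omega$ across them combine to a measure $\lambda_\gm$ on $N_\gm$. Let $M_\gm$ be the stabilizer of $\bar N\gm\bar N$ in $M$, let $\gm_s$ be the semisimple part of $\gm$, and put
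\[
\delta_N(m)=\det(\Ad(m);\nn),\qquad D_L(\gm)=\det(\Ad(\gm)-1;\LL/\LL_{\gm_s}).
\]

\begin{thm}\label{main}
Let $F$ have characteristic zero, let $G$ be connected, and let $P=MN$ be any proper parabolic subgroup. For $f\in L^1(N,dn)$,
\begin{multline*}
\int_N f(n)\,dn=\sum_{\tilde S}|W_L(\tilde S)|^{-1}\int_{\tilde S}|D_L(\gm)|^\half\chi(\gm)^\half\\
\times\int_{M/M_\gm}\int_{N_\gm}f(\Ad(m)n)\,d\lambda_\gm(n)\,|\delta_N(m)|\frac{dm}{dm_\gm}\,d\gm .
\end{multline*}
The sum is over the finitely many $L$-conjugacy classes of Cartan cosets.

If $P$ is conjugate to $\bar P$, then $L=M$, the measure $d_mn=\chi(\Norm(n))^{-\half}dn$ is $\Ad(M)$-invariant, and for $f\in L^1(N,d_mn)$,
\[
\int_N f(n)\,d_mn=\sum_{\tilde S}|W_M(\tilde S)|^{-1}\int_{\tilde S}|D_M(\gm)|^\half\int_{M/M_\gm}\int_{N_\gm}f(\Ad(m)n)\,d\lambda_\gm(n)\frac{dm}{dm_\gm}\,d\gm .
\]
\end{thm}

Here $W_L(\tilde S)$ is a finite Weyl group and $d\gm$ is a translate of Haar measure on $S$. The function $\chi$ is an explicit product over roots which transforms by a character of $L$. It is defined in Section \ref{roots}, together with $dm_\gm$.

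For classical groups the formula can be made explicit. Put $k=\dim W$ and $l=\dim X$. Let $e=1$ if the group is orthogonal and $k$ is odd, and $e=0$ otherwise. Put $q=\min(k,l)$ in the unitary case, and $q=2\lfloor(\min(k,l)-e)/2\rfloor$ in the other cases. We set aside the degenerate case $l=0$, $e=1$, where $N$ is the space of alternating forms in an odd number of variables and has a dense orbit.

\begin{thm}\label{classical}
Let $F$ have characteristic not two, and let $G$ be orthogonal, symplectic or unitary. For all $k\ge1$, $l\ge e$ and $f\in L^1(N,d_mn)$,
\[
\int_N f(n)\,d_mn=\sum_\sigma|W_{H_1}(S)|^{-1}\int_S D_\Sha(\gm)\int_{M/\Delta_\sigma}f(\Ad(m)n_\sigma(\gm))\frac{dm}{dz}\,d\gm,
\]
where
\[
D_\Sha(\gm)=|D_{H_1}(\gm)|^\half\,|D^\theta(\gm_G)|^\half\,|\det(\gm-1)|^{\frac{k+l}2-q-e}\,|\det(\gm+1)|^e .
\]
\end{thm}

Here $S$ is a maximal torus in the isometry group $H_1$ of a $q$-dimensional subspace of $X$; the remaining notation is in Section \ref{classicalsec}. For orthogonal and symplectic groups with $k\le l$ and $k$ even, this is \cite[Theorem 1]{MS13}, up to the normalization of Haar measures. The cases $k>l$, and the symplectic case with $k$ odd, lie outside \cite{MS13,MS18}.

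When $\omega=0$, the inner double integral in Theorem \ref{main} is a finite sum of orbital integrals, and the formula has the shape found by Mitra and Spallone. Our last result says when this happens.

\begin{thm}\label{class}
In the setting of Theorem \ref{main}, suppose that $G$ is almost simple and $P$ is maximal over $\bar F$. Then $\omega$ vanishes on the regular fibres if and only if $N$ is at most two-step nilpotent or $G$ has type $G_2$. In all other cases the generic orbits have codimension greater than the rank of $G$, so no torus of $G$ can parametrize them.
\end{thm}

The method has several sources. When $P$ is conjugate to $\bar P$, the equation $n=\bar n_1\gm\bar n_2$ has the form of a monodromy relation in the twisted wild character varieties of Boalch and Yamakawa \cite{BY}, with $\gm$ as group-valued moment map. Theorem \ref{main} is then an analogue of the Duistermaat--Heckman formula of Alekseev, Meinrenken and Woodward \cite{AMW} for compact groups; see also \cite{Z}. This analogy suggested $\omega$ and the exponent $\half$, though we use no results from these papers. The passage from $M$ to $L$ is Lusztig's construction of stable pieces \cite{LuP}, which we carry out over $F$.

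We prove Theorems \ref{main} and \ref{class} only in characteristic zero. The Cartan cosets are characterized intrinsically for every $P$, but we give explicit orbit representatives only for classical groups.

Section \ref{prelim} fixes measures, and Section \ref{norm} defines $\Norm$ and $\tilde L$. Section \ref{lie} contains the determinant identity on which the paper rests. We construct the Cartan cosets in Section \ref{tori}, evaluate the determinant in Section \ref{roots}, and prove Theorem \ref{main} in Section \ref{formulas}. The last two sections prove Theorems \ref{classical} and \ref{class}.

\section{Preliminaries}\label{prelim}

Except in Section \ref{classicalsec}, the group $G$ is connected and $F$ has characteristic zero. Bold letters denote $\bar F$-points. For $g\in G$ and $x\in\GG$ we abbreviate $\Ad(g)x$ to $gx$, and we write $x=x_++x_0+x_-$ according to $\GG=\nn\oplus\mm\oplus\bn$.

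The trace form is nondegenerate on $\GG$, puts $\nn$ and $\bn$ in duality, and satisfies $\bn^\perp=\bp$. It is integral and positive definite on the cocharacters of any torus $\mathbf T$. Hence it is nondegenerate on $\TT$, and the orthogonal complement in $\TT$ of the Lie algebra of a subtorus is the Lie algebra of a subtorus.

A \emph{density} on an $F$-vector space is a positive function on bases with $\vol(g\ul v)=|\det g|\vol(\ul v)$. Densities on two terms of a short exact sequence determine one on the third. For a perfect pairing $B$ of spaces with densities, put
\[
|B|=\frac{|\det B(v_i,v_j')|}{\vol(\ul v)\vol(\ul v')}.
\]
The densities are \emph{dual} if $|B|=1$. We fix a Haar measure on $F$, so that densities on tangent spaces define measures on manifolds.

Give $\nn$ the density of $dn$, and $\bn$ the dual density. Give $\mm$, $\LL$, and the Lie algebra $\LS$ of any torus their self-dual densities. This fixes $dm$ and $d\gm$.

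\section{Norm Correspondence}\label{norm}

Let $\Omega$ be the open $\bar P$-double coset of $G$. It consists of the $g$ with
\begin{equation}\label{big}
\bp+g\bp=\GG,\qquad\text{equivalently}\qquad\bn\cap g\bn=0 .
\end{equation}
The normal subgroup $\bar N\times\bar N$ of $\bar P\times\bar P$ acts freely on $\Omega$. The quotient $\cZ=\bar N\backslash\Omega/\bar N$ is a homogeneous space for $M\times M$, and its $F$-points lift to $\Omega$ because $\bar N$ is unipotent. We let $M=\bar P/\bar N$ act on $\cZ$ by conjugation. Since $N\bar P$ is open in $G$, the set $N'=N\cap\Omega$ is open and dense in $N$.

\begin{defn}
Let $\Norm:N'\to\cZ$ be the projection, and $\cY$ the Zariski closure of its image.
\end{defn}

The map $\Norm$ is $M$-equivariant. Call $P$ \emph{self-associate} if it is conjugate to $\bar P$. In that case let $\tilde M$ be the coset of $M$ whose elements interchange $P$ and $\bar P$. Then $\Omega\cong\bar N\times\tilde M\times\bar N$, so $\cZ=\tilde M$. The next proposition provides a substitute in general.

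\begin{prop}\label{reduce}
There are a Levi subgroup $L\subseteq M$ and an element $w\in N_G(L)\cap\Omega$, both defined over $F$, such that $\tilde L=Lw$ has the following properties.
\begin{enumerate}
\item $\tilde\bL$ injects into $\cZ$, and $\bM\cdot\tilde\bL$ contains a dense open subset of $\cY$.
\item Every $F$-point of $\bM\cdot\tilde\bL$ is $M$-conjugate to a point of $\tilde L$.
\item Two points of $\tilde L$ are $M$-conjugate in $\cZ$ if and only if they are $L$-conjugate. The same holds over $\bar F$.
\item Let $A$ be the maximal split central torus of $L$. No $w$-orbit of roots of $A$ in $\GG$ has all its root spaces in $\mm$.
\end{enumerate}
If $P$ is self-associate, then $\tilde L=\tilde M$.
\end{prop}

\begin{proof}
Let $g\in\Omega$ represent $z\in\cZ$. Following \cite{LuP}, put
\[
Q_0=\bar P,\qquad Q_{j+1}=(\bar P\cap g^{-1}Q_jg)\bar N .
\]
By \cite[4.4]{BT} these are parabolic subgroups, and their unipotent radicals satisfy $U_{j+1}=(\bar P\cap g^{-1}U_jg)\bar N$. They depend only on $z$, and do so $\bar P$-equivariantly. They decrease, and so stabilize at a group $Q=Q(z)$. Choose a Levi decomposition $Q=LU$ with $L\subseteq M$.

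We claim that $ug$ is $U$-conjugate to $g$ in $\cZ$ for all $u\in U_j$. This is clear for $j=0$. If $u\in U_{j+1}$, write $u=g^{-1}u'g\bar n$ with $u'\in U_j$ and $\bar n\in\bar N$. Then $ug$ is conjugate to $gu=u'g\bar n$, and induction applies. It follows that $UgU$ maps to a single $U$-orbit in $\cZ$.

Since $Q=(Q\cap g^{-1}Qg)\bar N$, a Levi subgroup $L'$ of $Q\cap g^{-1}Qg$ is a Levi subgroup of $Q$. By dimension, so is $gL'g^{-1}$. Both are $U$-conjugate to $L$, so $UgU$ contains an element $\gm\in N_G(L)$. Thus $z$ is conjugate to $\gm$, and $Q(\gm)=Q$. Also $Q(l\gm)=Q$ for $l\in L$, because $L$ lies in every $Q_j(\gm)$. All these steps are valid over $F$ and over $\bar F$.

Next, elements $\gm$ and $\gm'=u\gm u'$ of $N_G(L)$, with $u,u'\in U$, must be equal. To see this put $v=\gm u'\gm^{-1}$. Then $u^{-1}Lu=vLv^{-1}$ is a Levi subgroup of $Q\cap\gm Q\gm^{-1}=L(U\cap\gm U\gm^{-1})$. The unipotent radical of a parabolic subgroup acts simply transitively on its Levi subgroups, so $u^{-1}=v$.

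Now let $\gm,\gm'\in N_G(L)\cap\Omega$ satisfy $Q(\gm)=Q(\gm')=Q$, and suppose that $m\in M$ conjugates $\gm$ to $\gm'$ in $\cZ$. Then $m$ normalizes $Q$, so $m\in lU$ for some $l\in L$. Hence $\gm'\in Ul\gm l^{-1}U$, and so $\gm'=l\gm l^{-1}$.

Therefore the constructible sets $\bM\cdot\bL\gm$ partition $\cZ(\bar F)$. They are finite in number, since there are finitely many classes of parabolic subgroups of $\bM$ and each $N_{\mathbf G}(\bL)/\bL$ is finite. One of them contains a dense open subset of $\cY$, hence the norm of an $F$-point of $N'$. Carry out the construction over $F$ at that norm, and call the resulting element $w$. This gives (1) and (3).

If $z$ is any $F$-point of $\bM\cdot\tilde\bL$, then $Q(z)\cap M$ and $Q\cap M$ are conjugate over $\bar F$, hence over $F$. We may thus assume $Q(z)=Q$. The construction gives a rational $\gm\in N_G(L)$, which is $\bL$-conjugate to a point of $\tilde\bL$ and so lies in $\tilde L$. This proves (2).

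Suppose an orbit of roots violated (4). By induction on $j$, the spaces $\GG_{\pm\alpha}$ for $\alpha$ in that orbit would lie in the Lie algebra of every $Q_j(w)$. But the Lie algebra of $Q$ contains only one of $\GG_{\pm\alpha}$. Finally, if $g\in\tilde M$ then $Q_j=\bar P$ for all $j$.
\end{proof}

From now on we regard $\tilde L$ as a subset of $\cZ$.

\section{Lie Algebras}\label{lie}

This section uses only that the form is nondegenerate and that $2\ne0$ in $F$. We identify tangent spaces to $G$ with $\GG$ by left translation, and $\GG$ with its dual by the form. We write $\mm_z$ and $\mm_n$ for infinitesimal stabilizers.

\subsection{A discriminant on $\cZ$}
Let $g\in\Omega$ represent $z\in\cZ$. The tangent space to $\bar Ng\bar N$ is $\bn+g^{-1}\bn$, so
\[
T_z^*\cZ=\Gamma:=\bp\cap g^{-1}\bp .
\]
An element $y\in\mm$ generates the tangent vector $g^{-1}y-y$. Hence the conormal space to the orbit of $z$ is
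\[
\Gamma^0=\{x\in\bp\mid gx-x\in\bn\}.
\]
Moreover $y\in\mm_z$ exactly when $y=x_0$ for some $x\in\Gamma^0$, and this $x$ is unique by (\ref{big}). We may therefore identify $\mm_z$ with the conormal space to the orbit.

On $\bp$ consider the pairing $B(x,x')=\langle gx-x,x'\rangle$. Its left kernel is $\Gamma^0$ and its right kernel is $g\Gamma^0$. Both project isomorphically onto $\mm_z$.

\begin{defn}
Given a density on $\mm_z$, put $J(z)=|B|$, where $B$ is viewed as a pairing of $\bp/\Gamma^0$ with $\bp/g\Gamma^0$.
\end{defn}

By (\ref{big}), the map $x\mapsto(gx)_+$ gives an exact sequence
\begin{equation}\label{seq}
0\to\Gamma\to\bp\to\nn\to0,
\end{equation}
and so a density on $\Gamma$. We have $B(\Gamma,\bn)=0$, and the induced pairing of $\bp/\Gamma\cong\nn$ with $\bn$ is the trace form. Thus $J(z)=|B'|$, where
\begin{equation}\label{Bprime}
B':\Gamma/\Gamma^0\times\mm/\mm_z\to F,\qquad B'(x,y)=\langle(gx)_0-x_0,y\rangle .
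\end{equation}
Replacing $g$ by $\bar n_1g\bar n_2$ replaces $x$ by $\bar n_2^{-1}x$. This preserves $x_0$, $(gx)_0$ and the densities. So neither $J(z)$ nor our identification of the conormal space depends on $g$.

\subsection{Derivative of $\Norm$}
Now take $g=n\in N'$. Define $\rho:\mm\to\nn$ and $b:\bn\to\nn$ by
\[
\rho(y)=n^{-1}y-y,\qquad b(u)=n^{-1}(nu)_+ .
\]
The map $\rho$ is the derivative of the orbit map, and its adjoint is $\rho^*(u)=(nu)_0$. Expanding $\langle nu,nv\rangle=0$ for $u,v\in\bn$ gives
\begin{equation}\label{key}
b+b^*+\rho\rho^*=0 .
\end{equation}
Put $K=\ker\rho^*=\rho(\mm)^\perp\subseteq\bn$. By (\ref{key}),
\begin{equation}\label{skew}
\langle bk,u\rangle=-\langle bu,k\rangle\qquad(k\in K,\ u\in\bn).
\end{equation}
In particular $\langle bk,k'\rangle$ is an alternating form on $K$. Let $R$ be its radical.

For $x=y+u\in\mm\oplus\bn$ we have
\begin{equation}\label{phi}
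n^{-1}(nx)_+=bu-\rho y,\qquad (nx)_0-x_0=\rho^*u .
\end{equation}
Thus $\Gamma=\{y+u\mid bu=\rho y\}$, and $\Gamma^0$ is the subspace where $u\in K$.

\begin{lemma}\label{deriv}
Let $z=\Norm(n)$.
\begin{enumerate}
\item The map $b$ takes $K$ isomorphically onto $\ker d\Norm_n$, and $\omega(bk,bk')=\langle bk,k'\rangle$.
\item The annihilator of the image of $d\Norm_n$ is $\mm_n$.
\item The radical of $\omega$ is $bR=\rho(\mm_z)\cong\mm_z/\mm_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vector $v\in\nn$ lies in the kernel exactly when $v-k\in n^{-1}\bn$ for some $k\in\bn$. This says that $k\in K$ and $v=bk$. The element $k$ is unique by (\ref{big}), and differentiating $n=\bar n_1\gm\bar n_2$ shows that $k=\bar n_2^{-1}d\bar n_2(v)$. This proves (1). The annihilator in (2) is $\Gamma\cap\nn^\perp=\Gamma\cap\mm=\ker\rho$. For (3), note that $y\in\mm_z$ if and only if $\rho y\in bK$, and that $bK\cap\rho(\mm)=bK\cap K^\perp=bR$.
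\end{proof}

\subsection{The Jacobian}

\begin{prop}\label{jac}
Let $\ul a$, $\ul k$, $\ul c$ lift bases of $\mm_z/\mm_n$, $K/R$, $\mm/\mm_z$. Choose $t_i\in\nn$ so that the covector $a_j$ takes the value $\delta_{ij}$ on $d\Norm_n(t_i)$. Then $(\rho\ul a,b\ul k,\rho\ul c,\ul t)$ is a basis of $\nn$, of volume
\[
J(z)^\half\,\vol(\ul c)\,|\det\omega(bk_i,bk_j)|^\half .
\]
\end{prop}

\begin{proof}
Let $\ul r$ be the basis of $R$ with $b\ul r=\rho\ul a$. The covector $a_j$ is $a_j+r_j\in\Gamma^0$, so the condition on $\ul t$ reads $\langle t_i,r_j\rangle=\delta_{ij}$.

Let $K'$ be the projection of $\Gamma$ to $\bn$. By (\ref{phi}) and (\ref{skew}),
\[
K'=\{u\mid bu\in K^\perp\}=(bK)^\perp,\qquad K\cap K'=R,\qquad K+K'=(bR)^\perp ,
\]
and $\Gamma/\Gamma^0\cong K'/R$. Let $\ul x$ lift a basis of $\Gamma/\Gamma^0$, and let $\ul u$ be its projection to $\bn$. Choose $v_j\in\bn$ with $\langle br_i,v_j\rangle=\delta_{ij}$. Then $(\ul v,\ul k,\ul u,\ul r)$ is a basis of $\bn$, of volume $V'$ say. Pairing $(\rho\ul a,b\ul k,\rho\ul c,\ul t)$ with it gives the matrix
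\[
\begin{pmatrix}1&0&0&0\\ *&\omega(bk_i,bk_j)&0&0\\ *&0&B'(x_j,c_i)&0\\ *&*&*&1\end{pmatrix}.
\]
So we do have a basis. Its volume $V$ does not depend on the choice of $\ul t$, and by (\ref{Bprime}),
\begin{equation}\label{one}
VV'=|\det\omega(bk_i,bk_j)|\,J(z)\vol(\ul x)\vol(\ul c).
\end{equation}

By (\ref{skew}) we may take $\ul t=-b\ul v$. Let $\ul m$ be a basis of $\mm_n$. Complete the basis $(\ul m,\ul a+\ul r,\ul x)$ of $\Gamma$ to a basis of $\bp$ by adjoining $(\ul a,\ul k,\ul c,\ul v)$. Elementary operations show that this basis has volume $\vol(\ul m,\ul a,\ul c)V'$. The map $y+u\mapsto bu-\rho y$ sends the adjoined vectors to $(\rho\ul a,b\ul k,\rho\ul c,\ul t)$, up to signs. By (\ref{phi}) it differs from the map in (\ref{seq}) by a unipotent automorphism of $\nn$. Cancelling the volume of $(\ul m,\ul a)$ in $\mm_z$, we obtain
\begin{equation}\label{two}
\vol(\ul x)\,V=\vol(\ul c)\,V'.
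\end{equation}
Now eliminate $V'$ from (\ref{one}) and (\ref{two}).
\end{proof}

{\bf Remark:} Equation (\ref{key}) has the same form as the equation $\eta+\eta^*+\xi\xi^*=0$ which defines $N$ in \cite{MS13}. It expresses that $\Ad(n)$ lies in the unipotent radical of the stabilizer of $\nn$ in the orthogonal group of $\GG$.

\section{Tori in $\tilde L$}\label{tori}

For $\gm\in\tilde\bL$, let $\mathbf C(\gm)=Z_{\bL}(\gm_s)^\circ$, and let $\mathbf T(\gm)$ be the connected centre of this reductive group. As the characteristic is zero, the unipotent part $\gm_u$ lies in $\mathbf C(\gm)$. So $\mathbf T(\gm)$ commutes with $\gm$, and each $\gm'\in\mathbf T(\gm)\gm$ satisfies $\gm'_u=\gm_u$ and $\mathbf C(\gm')\supseteq\mathbf C(\gm)$. Let $\Sigma(\gm)$ be the open subset of this coset where equality holds. We use the following finiteness theorem \cite[\S3]{LuD}: $\tilde\bL$ is the union of the $\bL$-conjugates of finitely many sets $\Sigma(\gm)$.

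\begin{prop}\label{cartan}
There are a smooth, dense, open, $\bM$-stable $F$-subvariety $\cY_r\subseteq\cY$, over which $\Norm$ is a smooth surjective morphism, and a coset $\tilde\bS_0\subseteq\tilde\bL\cap\cY$ of a torus, with the following properties. Each $\gm\in\tilde\bL\cap\cY_r$ lies in exactly one $\bL$-conjugate $\tilde\bS=\bS\gm$ of $\tilde\bS_0$. One has $\bS\subseteq\mathbf T(\gm)$ and
\begin{equation}\label{split}
\LS=\TT(\gm)\cap T_\gm\cY,\qquad T_\gm\cY=T_\gm(\bM\cdot\gm)\oplus\LS,\qquad\mm_\gm=\mm_n\oplus\LS
\end{equation}
whenever $\Norm(n)=\gm$. Both $\gm_u$ and $\mathbf C(\gm)$ are constant on $\tilde\bS\cap\cY_r$.
\end{prop}

\begin{proof}
By Proposition \ref{reduce} and the finiteness theorem, there are an element $\gm_0$ and a smooth irreducible locally closed subset $E\subseteq\Sigma(\gm_0)\cap\cY$ such that $\bM\times E\to\cY$ is dominant. Put $\mathbf T=\mathbf T(\gm_0)$. By generic smoothness and equivariance, we may shrink $E$ so that this map is smooth, and lands in a smooth open set over which $\Norm$ is smooth and surjective.

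For $\gm\in E$ put $\LS_\gm=T_\gm E\subseteq\TT$. Then $T_\gm\cY=T_\gm(\bM\cdot\gm)+\LS_\gm$. Take annihilators and apply Lemma \ref{deriv}(2). For any $n$ above $\gm$ we get
\begin{equation}\label{perp}
\mm_n=\mm_\gm\cap\LS_\gm^\perp .
\end{equation}
Since $\TT\subseteq\mm_\gm$, the space $\TT\cap\LS_\gm^\perp$ is the Lie algebra of $\mathbf T\cap\bM_n$. By Section \ref{prelim}, $\LS_\gm$ is then the Lie algebra of a subtorus of $\mathbf T$.

So the morphism $\gm\mapsto\LS_\gm$ from $E$ to a Grassmannian has countable image. As $E$ is irreducible and $\bar F$ is uncountable, it is constant. Let $\bS_0$ be the corresponding torus. The map $E\to\mathbf T\gm_0/\bS_0$ has zero derivative, so $E$ is open in a coset $\tilde\bS_0$ of $\bS_0$.

Let $\cY_r$ be the intersection of the finitely many Galois conjugates of the interior of $\bM\cdot E$ in $\cY$. By Proposition \ref{reduce}(3), each $\gm\in\tilde\bL\cap\cY_r$ is $\bL$-conjugate to a point of $E$, and so lies in a conjugate of $\tilde\bS_0$.

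Suppose that $\gm\in\tilde\bS_0\cap\cY_r$. Then $\mathbf C(\gm)=\mathbf C(\gm_0)$, since the first contains the second and they have the same dimension. The space $\TT\subseteq\mm_\gm$ is conormal to the orbit, and the form is nondegenerate on it. Hence $\TT$ injects into $T_\gm\cZ/T_\gm(\bM\cdot\gm)$. The same holds at points of $E$, so all orbits in $\cY_r$ have codimension $\dim\bS_0$. The first two equations of (\ref{split}) follow, and the third follows as in (\ref{perp}). The first equation recovers the torus from $\gm$, which gives uniqueness.
\end{proof}

\begin{defn}
A \emph{Cartan coset} is an $\bL$-conjugate $\tilde\bS$ of $\tilde\bS_0$ which is defined over $F$ and has an $F$-point. Its regular set is $\tilde S_r=\tilde S\cap\cY_r$. Its Weyl group $W_L(\tilde S)$ is its normalizer in $L$ modulo its pointwise centralizer.
\end{defn}

\begin{lemma}\label{weyl}
Every $F$-point of $\cY_r$ is $M$-conjugate to a point of $\tilde S_r$, for a Cartan coset $\tilde S$ unique up to $L$-conjugacy. Two points of $\tilde S_r$ are $M$-conjugate if and only if they are $W_L(\tilde S)$-conjugate. The group $W_L(\tilde S)$ and the number of classes of Cartan cosets are finite.
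\end{lemma}

\begin{proof}
The unique conjugate of $\tilde\bS_0$ through a rational point of $\tilde L\cap\cY_r$ is defined over $F$, by the first equation of (\ref{split}). The first two statements now follow from Proposition \ref{reduce} and uniqueness. By the second equation of (\ref{split}), the identity component of the normalizer of $\tilde\bS$ fixes the regular points, so $W_L(\tilde S)$ is finite. Lastly, the $F$-points of the homogeneous space $\bL/N_\bL(\tilde\bS)$ form finitely many $L$-orbits, by the theorem of Borel and Serre \cite[III.4]{Se}.
\end{proof}

\section{Root Vectors}\label{roots}

We now compute $J$ on $\tilde S_r$. Roots are taken with respect to the torus $A$ of Proposition \ref{reduce}. Each root space lies in $\nn$, $\mm$ or $\bn$. Choose densities on the root spaces so that $\GG_\alpha$ and $\GG_{-\alpha}$ are dual, and so that those in $\nn$ multiply to the density of $dn$. For $\gm\in\tilde L$ put
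\[
d_\alpha(\gm)=|\det(\Ad(\gm):\GG_\alpha\to\GG_{w\alpha})| .
\]

\begin{defn}
Let $\chi(\gm)=\prod d_\alpha(\gm)$. The product is over the roots in $\bn$, together with the roots $\alpha$ in $\mm$ for which the first of $w\alpha,w^2\alpha,\dots$ to leave $\mm$ lies in $\nn$.
\end{defn}

If $P$ is self-associate, this is $\chi(\gm)=|\det(\Ad(\gm):\bn\to\nn)|$.

A \emph{string} is a sequence $\alpha_i=w^i\alpha_0$, $0\le i\le j+1$, with $j\geq 0$, in which $\alpha_1,\dots,\alpha_j$ lie in $\mm$ and the two ends do not. Its \emph{type} records whether each end lies in $\nn$ ($+$) or in $\bn$ ($-$). By Proposition \ref{reduce}(4), every root in $\mm$ is interior to exactly one string. By (\ref{big}), a string of type $(-,-)$ has $j\ge1$.

Take $g=\gm\in\tilde S_r$ in Section \ref{lie}. Solving $\gm x-x\in\bn$ along strings, we see that $\Gamma^0$ is the direct sum of $\LL_\gm$ and of the spaces
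\[
\{x+\gm x+\dots+\gm^jx\mid x\in\GG_{\alpha_0}\},
\]
one for each string of type $(-,-)$. Give each such space the density obtained by projecting it onto $\GG_{\alpha_1}$.

On $\LL_{\gm_s}$ the pairing $B$ is $\langle\gm_ux-x,x'\rangle$, and both its kernels are $\LL_\gm$. It is independent of $\gm\in\tilde S_r$, by Proposition \ref{cartan}. Give $\LL_{\gm_s}$ the self-dual density, and $\LL_\gm$ the unique density for which $|B|=1$ on $\LL_{\gm_s}/\LL_\gm$. When $\gm$ is semisimple this is the self-dual density. These choices define the density $dm_\gm$ on $\mm_\gm\cong\Gamma^0$.

\begin{prop}\label{value}
For $\gm\in\tilde S_r$ we have $J(\gm)=|D_L(\gm)|\,\chi(\gm)$.
\end{prop}

\begin{proof}
The pairing $B$ is block diagonal. One block is $\LL$, which is the orthogonal sum of $\LL_{\gm_s}$ and $(\gm_s-1)\LL$. It contributes $|D_L(\gm)|$.

There is one further block for each string. On the left it has those $\GG_{\alpha_i}$, $0\le i\le j$, which lie in $\bp$. On the right it has those $\GG_{-\alpha_i}$, $1\le i\le j+1$, which lie in $\bp$. The block is bidiagonal: it pairs $\GG_{\alpha_i}$ with $\GG_{-\alpha_{i+1}}$ with absolute determinant $d_{\alpha_i}$, and with $\GG_{-\alpha_i}$ with absolute determinant $1$.

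In type $(-,-)$, dividing by the left kernel amounts to deleting $\GG_{\alpha_1}$ on the left. A string of type $(+,+)$ is the negative of one of type $(-,-)$, and dividing by the right kernel amounts to deleting $\GG_{-\alpha_1}$ on the right. All blocks are now triangular, and they contribute as follows:
\[
\begin{array}{c|c|c|c}
(-,+)&(+,-)&(-,-)&(+,+)\\ \hline
d_{\alpha_0}\cdots d_{\alpha_j}&1&d_{\alpha_0}&d_{\alpha_1}\cdots d_{\alpha_j}
\end{array}
\]
The product over all strings is $\chi(\gm)$.
\end{proof}

\section{The Integration Formulas}\label{formulas}

Let $\gm\in\tilde S_r$. By Lemma \ref{deriv} and (\ref{split}), the radical of $\omega$ on $N_\gm$ is $\rho(\LS)\cong\LS$. The measure $\lambda_\gm$ is defined by the density which gives a basis $(\rho\ul a,b\ul k)$, with $\ul a$ a basis of $\LS$, the volume $\vol(\ul a)|\det\omega(bk_i,bk_j)|^\half$. (The set $N_\gm$ of rational points may be empty.)

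\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal U\subseteq\tilde S_r$ be an open set disjoint from its nontrivial $W_L(\tilde S)$-translates. By (\ref{split}), the map $M\times\mathcal U\to\cY_r(F)$ is a submersion, so $M\cdot\mathcal U$ is open. By Lemma \ref{weyl}, the rule $p(m\cdot\gm)=\gm$ is well defined. We obtain a tower of submersions
\[
\Norm^{-1}(M\cdot\mathcal U)\xrightarrow{\ \Norm\ }M\cdot\mathcal U\xrightarrow{\ p\ }\mathcal U .
\]
At a point $n$ above $z$, Lemma \ref{deriv} identifies the radical of $\omega$ with the dual of $T_z\cY/T_z(M\cdot z)$, and $dp$ identifies this quotient with $\LS$. So $\omega$ and $d\gm$ define a density $\lambda$ on every fibre of $\Norm$ in the tower. It is $M$-invariant, since $\omega$ and $p$ are, and it equals $\lambda_\gm$ on $N_\gm$.

Let $n\in N_\gm$ with $\gm\in\mathcal U$. Apply Proposition \ref{jac} with $\ul a$ a basis of $\LS$, and with $\ul t$ lifting the dual basis $\ul a^\vee$ of $\LS=T_\gm\tilde S$. Since $\vol(\ul a)\vol(\ul a^\vee)=1$, it says that at $n$,
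\[
dn=J(\gm)^\half\ \lambda\otimes\frac{dm}{dm_\gm}\otimes d\gm .
\]
Conjugation by $m$ multiplies $dn$ by $|\delta_N(m)|$ and preserves $\lambda$ and $d\gm$. Hence, whenever $N_\gm\neq\emptyset$, the density $dm/dm_\gm$ at the base point extends to a relatively invariant density on $M/M_\gm$ with character $|\delta_N|$. This is the meaning of $|\delta_N(m)|\,dm/dm_\gm$. Fubini's theorem for the tower gives
\[
\int_{\Norm^{-1}(M\cdot\mathcal U)}f\,dn=\int_{\mathcal U}J(\gm)^\half\int_{M/M_\gm}\int_{N_\gm}f(\Ad(m)n)\,d\lambda_\gm(n)\,|\delta_N(m)|\frac{dm}{dm_\gm}\,d\gm .
\]

The same identity holds for Borel subsets of $\mathcal U$. By countable additivity it holds for any Borel fundamental domain for $W_L(\tilde S)$ on the part of $\tilde S_r$ where this group acts freely. Average over the translates of such a domain, and sum over $\tilde S$ using Lemma \ref{weyl}. The points of $\tilde S$ and of $N$ that have been left out lie in proper closed subvarieties, and so have measure zero. Proposition \ref{value} now gives the first formula.

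If $P$ is self-associate, then $\chi(m\gm m^{-1})=|\delta_N(m)|^2\chi(\gm)$ on $\tilde M$. So $d_mn$ is invariant, and the second formula is the first applied to $f\cdot(\chi\circ\Norm)^{-\half}$.
\end{proof}

By Lemma \ref{deriv}(3), $\omega$ vanishes on $N_\gm$ exactly when the $M_\gm$-orbits in it are open. They are then finite in number \cite[III.4]{Se}, and the inner double integral becomes
\[
\sum_{n\in M_\gm\backslash N_\gm}\int_{M/M_n}f(\Ad(m)n)\,|\delta_N(m)|\frac{dm}{dm_n},
\]
where $dm_n$ is determined by $\mm_\gm=\mm_n\oplus\LS$.

\section{Classical Groups}\label{classicalsec}

In this section $F$ is any local field of characteristic not two, and $G=\Isom(V)$. Here $V=W\oplus X\oplus W'$, with $W,W'$ dual isotropic subspaces perpendicular to $X$, and $P$ is the stabilizer of $W$. In the unitary case, dimensions of these spaces and linear maps are taken over the quadratic extension, while traces and determinants are taken over $F$. We use the trace form of $V$, which is nondegenerate.

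\subsection{Decomposition of $N'$}
As in \cite{MS13}, the elements of $N$ are the maps $n(\xi,\eta)=1+\xi-\xi^*+\eta$, where $\xi:X\to W$ and $\eta:W'\to W$ satisfy $\eta+\eta^*+\xi\xi^*=0$. If $\eta$ is invertible, Gaussian elimination gives $n\in\bar N\mu\bar N$ with
\[
\mu|_{W'}=\eta,\qquad\mu|_X=h:=1+\xi^*\eta^{-1}\xi,\qquad\mu|_W=(\eta^*)^{-1}.
\]
Such elements exist when $l\ge e$, as the end of the proof of Lemma \ref{open} shows. So $P$ is self-associate, $N'$ is the set where $\eta$ is invertible, and $\Norm(n)=\mu$. The component $h$ is the Goldberg--Shahidi norm. We form $\Omega\cong\bar N\times\tilde M\times\bar N$ in the identity component of $G$; then Section \ref{lie} applies.

Put $h'=-\eta^*\eta^{-1}=1+\xi\xi^*\eta^{-1}\in\GL(W)$. Then
\[
\xi h=h'\xi,\qquad \mu^2|_W=-(h')^{-1}.
\]
Let $X_0$ and $W_0$ be the sums of the generalized $\pm1$-eigenspaces of $h$ and $h'$, and let $X_1$ and $W_1$ be the sums of the other generalized eigenspaces. Decompose $W'$ dually. The two equations show that $\xi$ and $\eta$ respect these decompositions. So we have canonical splittings
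\begin{equation}\label{canon}
V=V_1\perp V_0,\qquad n=n_1\oplus n_0,\qquad V_i=W_i\oplus X_i\oplus W_i'.
\end{equation}
A subscript $i$ will refer to $V_i$. As $h_1-1$ and $h_1'-1$ are invertible, $\xi_1$ is an isomorphism and $\eta_1=\xi_1(h_1-1)^{-1}\xi_1^*$.

\begin{lemma}\label{open}
Suppose that $\dim W_0=k_0:=k-q$ and $\dim X_0=l_0:=l-q$. Then $\bM_0$ has an open orbit $\mathcal O\subseteq\mathbf N_0'$, with smooth orbit map. On it, $h_0$ and $h_0'$ have the eigenvalue $-1$ with multiplicity $e$, and their other eigenvalues are $1$.
\end{lemma}

\begin{proof}
In the coordinates $\xi$ and $\beta=\eta-\eta^*$, the action of $M_0$ on $N_0$ is linear. The form $\beta$ is alternating, symmetric or skew-hermitian, according as $V$ is orthogonal, symplectic or hermitian. At a form of maximal rank, the orbit map of $\GL(W_0)$ has surjective derivative. We must show the same for the stabilizer of $\beta$ in $M_0$, at a generic $\xi\in\Hom(X_0,W_0)$.

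If $e=0$, then $\Hom(X_0,W_0)$ is zero, or else it is the standard module of a symplectic factor of the stabilizer. The claim is then clear.

If $e=1$, the image $W_2$ of $\beta$ is a hyperplane in $W_0$, and $X_2=\xi^{-1}(W_2)$ is a nondegenerate hyperplane in $X_0$. The Lie algebra of the stabilizer contains $\Hom(W_0/W_2,W_0)$, which produces all tangent vectors that vanish on $X_2$. The Lie algebra of $H_0$ maps onto $\Hom(X_2,W_0/W_2)$. What remains is $\Hom(X_2,W_2)$. Since $k_0=1$ or $l_0\le2$, this is zero or the standard module of $\mathrm{Sp}(W_2)$, and the claim follows.

By density, the characteristic polynomials of $h_0$ and $h_0'$ are constant on $\mathbf N_0'$. If $e=0$, take $\xi=0$ and $\beta$ invertible; then $h_0=1$ and $h_0'=1$. If $e=1$, take the direct sum of such an element with one having $k=l=1$ and $\xi\ne0$, for which $h=h'=-1$.
\end{proof}

\subsection{The $\Sha$ map}
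A \emph{datum} $\sigma$ consists of a splitting of $V$ as in (\ref{canon}) with $\dim W_1=\dim X_1=q$, a maximal torus $S$ of $H_1$, and a point $n_0\in\mathcal O(F)$. The sum in Theorem \ref{classical} is over $M$-conjugacy classes of data.

Let $S_r$ be the set of $\gm\in S$ whose eigenvalues on $X_1$ are distinct and different from $\pm1$. Fix an isomorphism $\xi_1:X_1\to W_1$. For $\gm\in S_r$ put
\[
\gm_G=(\gm-1)^{-1},\qquad n_\sigma(\gm)=n(\xi_1,\xi_1\gm_G\xi_1^*)\oplus n_0 .
\]
The first summand is the section of \cite{MS13}. Let
\[
\Delta_\sigma=\{(\xi_1s\xi_1^{-1},s)\mid s\in S\}\times(M_0)_{n_0},
\]
which is smooth by Lemma \ref{open}. Put $D_{H_1}(\gm)=\det(\Ad(\gm)-1;\mathfrak h_1/\LS)$. With $\theta(y)=-y^*$, put $D^\theta(\gm_G)=\det(\Ad(\gm_G)\theta-1;\mathfrak{gl}(X_1)/\LS)$. The determinants $\det(\gm\pm1)$ are taken on $X_1$.

\begin{proof}[Proof of Theorem \ref{classical}]
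By Lemma \ref{open}, the canonical splitting of $n_\sigma(\gm)$ is that of $\sigma$. Also $h_1=\gm$, whose centralizer in $H_1$ is $S$. It follows that $n_\sigma(\gm)$ has stabilizer $\Delta_\sigma$, and that the fibres of
\[
\Sha_\sigma:M/\Delta_\sigma\times S_r\to N,\qquad(m,\gm)\mapsto\Ad(m)n_\sigma(\gm),
\]
are free orbits of $W_{H_1}(S)=N_{H_1}(S)/S$. It also follows that nonconjugate data have disjoint images.

Let $n=n_\sigma(\gm)$ and $\mu=\Norm(n)$. There is an orthogonal $\Ad(\mu)$-stable decomposition
\[
\mm=\mathfrak h_1\oplus\mathfrak{gl}(W_1)\oplus\mm_0\oplus\Hom(X_0,X_1)\oplus\bigl(\Hom(W_0,W_1)\oplus\Hom(W_1,W_0)\bigr).
\]
We compute the kernel of $\Ad(\mu)-1$ on each summand, and the contribution to $J(\mu)$.
\begin{itemize}
\item On $\mathfrak h_1$ the kernel is $\LS$ and the contribution is $|D_{H_1}(\gm)|$.
\item On $\mathfrak{gl}(W_1)\cong\mathfrak{gl}(X_1)$, the map $\Ad(\mu)$ is $\Ad(\gm_G)\theta$. Its square is $\Ad(\gm^{-1})$, so it is semisimple with fixed space $\LS$. The contribution is $|D^\theta(\gm_G)|$.
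\item On $\mm_0$ we have $K_0=0$, so the kernel is $(\mm_0)_{n_0}$ by Lemma \ref{deriv}(3). The contribution is independent of $\gm$.
\item On $\Hom(X_0,X_1)$, the map $\Ad(\mu)$ is $y\mapsto\gm yh_0^{-1}$. The kernel is zero and the contribution is $|\det(\gm-1)|^{l_0-e}|\det(\gm+1)|^e$.
\item The last two spaces are interchanged by $\Ad(\mu)$, whose square acts on the first by $y\mapsto(h_1')^{-1}yh_0'$. Here $h_1'=\xi_1\gm\xi_1^{-1}$ and $|\det\gm|=1$. The kernel is zero and the contribution is $|\det(\gm-1)|^{k_0-e}|\det(\gm+1)|^e$.
\end{itemize}
The block $\bn$ of $B$ contributes $\chi(\mu)$.

Thus $\mm_\mu=\LS\oplus\LS\oplus(\mm_0)_{n_0}$. The subalgebra fixing $\xi_1$ is $\mm_n$, and it is the Lie algebra of $\Delta_\sigma$. So $\mm_\mu=\mm_n\oplus\LS$, with $\LS\subseteq\mathfrak h_1$. Give $\mm_\mu$ the product of a Haar density $dz$ on $\Delta_\sigma$ and the density of $\LS$. Then $J(\mu)$ is a constant multiple of $\chi(\mu)D_\Sha(\gm)^2$. We normalize $dz$ so that the constant is $1$.

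The number $\dim M-\dim N$ is $\half(k-l)(k-l\pm1)$, or $(k-l)^2$ in the unitary case. So it equals $\dim M_0-\dim N_0=\dim(\mm_0)_{n_0}$, and
\[
\dim K=\dim N-\dim M+\dim\mm_n=\dim S=\dim\mm_\mu/\mm_n=\dim R .
\]
Hence $K=R$ and $\omega=0$.

Apply Proposition \ref{jac} with $\ul a$ a basis of $\LS\subseteq\mathfrak h_1$, and with $\ul t$ the derivatives of $n_\sigma$ along the dual basis. This choice is allowed because $\mu|_{X_1}=\gm$. We find that $\Sha_\sigma$ is a local isomorphism, with Jacobian $J(\mu)^\half$ at $(1,\gm)$ relative to $dn$. Relative to the invariant measure $d_mn$, its Jacobian is therefore $D_\Sha(\gm)$ at every point $(m,\gm)$.

In particular the image of $\bM\times\bS_r$ is Zariski open in $\mathbf N$. For any $F$-point of this image, the splitting (\ref{canon}) is defined over $F$, and exhibits the point as a conjugate of $n_{\sigma'}(\gm')$ for some datum $\sigma'$. So the images of the $\Sha_\sigma$ are disjoint open sets whose union has full measure, and the theorem follows.
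\end{proof}

\section{Maximal Parabolic Subgroups}

\begin{proof}[Proof of Theorem \ref{class}]
We work over $\bar F$. Let $c=\dim K$ be the codimension of a generic orbit. By Lemma \ref{deriv} and (\ref{split}), the form $\omega$ has rank $c-\dim S$ on the regular fibres. So $\omega=0$ if $c\le1$, and $\omega\ne0$ if $c$ exceeds the rank of $G$. Use $\exp$ to identify $N$ with $\nn=\GG_1\oplus\GG_2\oplus\cdots$, graded by the simple root outside $M$. We take from the tables of Sato and Kimura \cite[\S7]{SK} that $M$ has an open orbit on $\GG_1$, and the types of the stabilizers $M^1$ of generic $x_1\in\GG_1$ quoted below.

If $N$ is abelian then $c=0$; this covers type $A$. In types $B$, $C$, $D$ the group $N$ is at most two-step, and Section \ref{classicalsec} shows that $\omega=0$. If $N$ is a Heisenberg group then $c\le1$. For the three-step parabolic subgroup of $G_2$, the group $M=\GL_2$ has an open orbit on $\GG_1\oplus\GG_3=\GG_1\oplus(\GG_1\otimes\det)$, and $\dim\GG_2=1$; so $c\le1$.

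Five two-step cases remain. In the first, $G=E_6$ and $M$ has type $A_1A_4$. Here $\GG_1=U\otimes\Lambda^2Y$ and $\GG_2=Y^*$, with $\dim U=2$ and $\dim Y=5$. Write $Y=S^2U\oplus U$. The generic pencil $x_1$ is the Kronecker pencil given by multiplication $U\otimes U\to S^2U$. It is fixed by $\SL(U)$ and by the unipotent group $S^3U\subset\Hom(S^2U,U)$. The first is transitive on the nonzero vectors of the quotient $U^*$ of $Y^*$. The second is transitive on the fibre over each such vector, since contraction with it maps $S^3U$ onto $S^2U$. Hence $c=0$.

In the other four cases, $\GG_2$ is a sum of orthogonal modules for $(M^1)^\circ$:
\[
\begin{array}{c|c|c|c|c}
G&M&\GG_1&(M^1)^\circ&\GG_2\\ \hline
F_4&B_3&8&G_2&7\\
E_7&A_6&35&G_2&7\\
E_7&D_5A_1&16\otimes2&G_2A_1&7\oplus3\\
E_8&D_7&64&G_2G_2&7\oplus7
\end{array}
\]
Each simple factor is transitive on the vectors of a given nonzero length in its summand. So a generic $x_1+x_2$ is conjugate to $x_1-x_2$, and then by the centre of $M$ to $-x_1-x_2$. That is, a generic $n$ is conjugate to $n^{-1}$.

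Now use Gelfand's trick. For invariant rational functions $\varphi,\psi$ on $N$, the function $\{\varphi,\psi\}=\langle b\,d\varphi,d\psi\rangle$ is again invariant. Inversion carries a covector $u\in K$ at $n$ to $u'=-(nu)_-$ at $n^{-1}$, and $n^{-1}u'=bu-u$. If $b'$ is the map $b$ at $n^{-1}$, then
\[
\langle b'u',v'\rangle=\langle bu,\ bv-v\rangle=-\langle bu,v\rangle .
\]
So inversion reverses the sign of the bracket. It also fixes every invariant function, so the bracket is zero. By Rosenlicht's theorem, the differentials of invariant rational functions span $K$ at a generic point. Hence $\omega=0$.

Finally, suppose that $\GG_3\ne0$ and $G\ne G_2$. Leave aside the Levi subgroup $E_6A_1$ of $E_8$. Then $\dim M$ is at most $12,20,39,64$ in types $F_4,E_6,E_7,E_8$ respectively. So
\[
c\ge\dim N-\dim M=\tfrac12(\dim G-3\dim M)
\]
is at least $8,9,8,28$, which exceeds the rank in each case. For $E_6A_1$ we have $(M^1)^\circ=\mathrm{Spin}_8$, and $\GG_2\oplus\GG_3=27\oplus2$ restricts to $8_v\oplus8_s\oplus8_c$ and five trivial modules. The five linear invariants, the three quadratic forms and the triality form are algebraically independent. Thus $c\ge9>8$.
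\end{proof}

\end{document}
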